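\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[all]{xy}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{An elementary proof of the mixed-pullback theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Path homomorphisms of directed graphs induce $*$-homomorphisms of graph
C*-algebras covariantly, and admissible inclusions induce them contravariantly.
The mixed-pullback theorem of Hajac and Tobolski tells us when a square built
from both kinds of maps is a pullback. We prove this theorem, for arbitrary
graphs and with breaking vertices allowed, directly from the universal property
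of graph C*-algebras. The point is that the two kernels in the square are spanned
by elements labeled by the same paths, so one algebra acts on the representations
of the kernel in the other by concatenation. No uniqueness theorem and no
classification of ideals is needed. As a by-product, we replace the assumption
on exits of loops by a necessary and sufficient condition.
\end{abstract}
\maketitle

\section{Introduction}
\noindent
Pullbacks of C*-algebras describe how quantum spaces are glued from cells. For
graph C*-algebras, the attaching maps typically send edges to longer paths, so
they are not gauge equivariant. A pullback theorem for such maps was proved by
Chirvasitu, Hajac and Tobolski~\cite[Theorem~3.4]{cht21} under an acyclicity
assumption. Hajac and Tobolski~\cite[Theorem~5.2]{ht23} extended it to graphs with
loops and breaking vertices, and their result was recently applied to quantum real
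projective spaces~\cite{g26}. The underlying covariant functor has since been
generalized~\cite{cdh25,cm25,chlp26}, but we know of no other proof of the
pullback theorem itself.

The proof in~\cite{ht23} first constructs the covariant map in four stages: for
path algebras, Cohn path algebras, Leavitt path algebras, and graph C*-algebras.
Then, as in~\cite{cht21}, it combines three external results: a description of
gauge-invariant ideals and their quotients~\cite{bhrs02}, the general
Cuntz--Krieger uniqueness theorem~\cite{s02}, and Pedersen's characterization of
pullbacks~\cite[Proposition~3.1]{p99}. We use none of these. Two short lemmas
construct the four maps and compute the kernels of the contravariant ones. Next, a
single local bijection treats the deleted vertices and the breaking vertices
together, and matches the paths that label the two kernels. Prefixing these paths
by edges of the target graph then gives a Cuntz--Krieger family, whose existence
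shows that the kernels are isomorphic. This last construction is the main new
ingredient. Since it takes the place of the uniqueness theorem, it also reveals
exactly how much of the assumption on exits is needed (Corollary~\ref{sharp}).

The two lemmas are known, and we prove them to keep the argument complete.
Lemma~\ref{cov} is part of~\cite[Corollary~4.9]{ht23}, and another inductive proof
of its key identity is in~\cite[Section~4.2]{chlp26}. Lemma~\ref{contra} is a case
of~\cite[Corollary~3.5]{bhrs02}. The edge-by-edge cancellation behind
\eqref{reflect} and the idea of lifting the spanning elements of a kernel come
from~\cite{cht21,ht23}, and our final diagram chase is an easy case of Pedersen's
criterion. The concatenation operators are modeled on the usual path-space
representations. (See also~\cite{rt14}, where ideals are described through the
paths that enter them.)

\section{Preliminaries}

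\subsection{Graphs and path homomorphisms}
A \emph{graph} $E=(E^0,E^1,s_E,t_E)$ consists of arbitrary sets of vertices and
edges together with source and target maps. We omit the subscripts when the graph
is clear. A vertex is \emph{regular} if it emits a finite non-zero number of edges.
We write $FP(E)$ for the set of finite paths, which includes the vertices, and we
form $\alpha\beta$ when $t(\alpha)=s(\beta)$. If $\beta=\alpha\gamma$, we call
$\alpha$ a \emph{prefix} of $\beta$ and write $\alpha\preceq\beta$. Two paths are
\emph{comparable} if one is a prefix of the other. A \emph{loop} is a closed path
of positive length. It is \emph{vertex-simple} if each of its vertices emits just
one of its edges, and an \emph{exit} is any other edge emitted from one of its
vertices.

A \emph{path homomorphism} $f\colon E\to G$ is a map $FP(E)\to FP(G)$ that sends
vertices to vertices and respects sources, targets and concatenation.

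\begin{definition}
We call a path homomorphism $f\colon E\to G$ \emph{admissible} if:
\begin{enumerate}
\item[(P1)] $f$ is injective on vertices;
\item[(P2)] for edges $e$ and $e'$, the relation $f(e)\preceq f(e')$ implies $e=e'$;
\item[(P3)] whenever $v\in E^0$ is regular, $\gamma$ is a proper prefix of a path
in $f(s^{-1}(v))$, and $x\in G^1$ is emitted from $t(\gamma)$, the path $\gamma x$
is a prefix of a path in $f(s^{-1}(v))$.
\end{enumerate}
\end{definition}
\noindent
Every morphism in the category $RMIPG$ of~\cite{ht23} is admissible. Indeed, (P1)
and (P2) are the injectivity and monotonicity conditions imposed there, and (P3) is
clause (1)(b)(iii) of the regularity condition~\cite[Definition~3.5]{ht23}. In the
exceptional case $f(s^{-1}(v))=\{f(v)\}$ permitted by that definition, (P3) is vacuous.

\subsection{Graph C*-algebras}
A \emph{Cuntz--Krieger $E$-family} consists of mutually orthogonal projections
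$P_v$, $v\in E^0$, and partial isometries $S_e$, $e\in E^1$, such that
\begin{enumerate}
\item[(CK1)] $S_e^*S_{e'}=\delta_{e,e'}P_{t(e)}$ and $P_{s(e)}S_e=S_e$ for all
$e,e'\in E^1$,
\item[(CK2)] $P_v=\sum_{e\in s^{-1}(v)}S_eS_e^*$ for all regular $v\in E^0$.
\end{enumerate}
The \emph{graph C*-algebra} $C^*(E)$ is generated by a universal such
family~\cite{flr00}. Put $S_v:=P_v$ and $S_{e_1\ldots e_n}:=S_{e_1}\cdots S_{e_n}$.
Repeated use of (CK1) gives
\begin{equation}\label{prod}
S_\alpha^*S_\beta=
\begin{cases}
S_\gamma&\text{if }\beta=\alpha\gamma,\\
S_\gamma^*&\text{if }\alpha=\beta\gamma,\\
0&\text{if $\alpha$ and $\beta$ are incomparable.}
\end{cases}
\end{equation}
From the general theory of C*-algebras, we need only that $*$-homomorphisms have
closed range, that faithful nondegenerate representations exist, and that a
nondegenerate representation of an ideal extends to the whole algebra.

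\section{Induced homomorphisms}

\subsection{Covariant induction}
\begin{lemma}\label{cov}
An admissible path homomorphism $f\colon E\to G$ induces a $*$-homomorphism
$f_*\colon C^*(E)\to C^*(G)$ such that $f_*(S_\mu)=S_{f(\mu)}$ for all $\mu\in FP(E)$.
\end{lemma}
\begin{proof}
The projections $P_{f(v)}$ are mutually orthogonal by (P1), and (CK1) follows from
(P2) and~\eqref{prod}. To verify (CK2) at a regular vertex $v$, put
\[
R:=P_{f(v)}-\sum_{e\in s^{-1}(v)}S_{f(e)}S_{f(e)}^*,
\]
and let $\Gamma$ be the finite set of all prefixes of paths in $f(s^{-1}(v))$.
Suppose that $R=RS_{f(v)}\neq0$, and choose a longest $\gamma\in\Gamma$ with
$RS_\gamma\neq0$. As $RS_{f(e)}=0$ for all $e\in s^{-1}(v)$, the path $\gamma$ is a
proper prefix of some $f(e)$, so $t(\gamma)$ emits an edge. By (P3),
$\gamma x\in\Gamma$ for every edge $x$ emitted from $t(\gamma)$. Hence $t(\gamma)$ is
regular, and $RS_\gamma=\sum_xRS_{\gamma x}S_x^*=0$ by the choice of~$\gamma$.
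This contradiction shows that $R=0$.
\end{proof}

\subsection{Contravariant induction}
Let $F$ be a subgraph of $E$, and put $H:=E^0\setminus F^0$. The inclusion
$F\subseteq E$ is \emph{admissible} if:
\begin{enumerate}
\item[(A1)] no vertex of $F$ that is regular in $E$ emits all its edges into $H$;
\item[(A2)] every edge ending in $F^0$ belongs to $F^1$.
\end{enumerate}
Thus an edge lies outside $F$ exactly when it ends in~$H$. The set $B$ of
\emph{breaking vertices} consists of the vertices that are regular in $F$ and emit
infinitely many edges in~$E$. To treat $H$ and $B$ at once, we put $D:=H\cup B$ and
\[
Q_v:=P_v-\sum_{e\in F^1,\;s(e)=v}S_eS_e^*\in C^*(E),\qquad v\in D.
\]
For $v\in H$ the sum is empty, so $Q_v=P_v$.

\begin{lemma}\label{contra}
An admissible inclusion $F\subseteq E$ induces a surjective $*$-homomorphism
$\pi\colon C^*(E)\to C^*(F)$ that preserves the generators labeled by $F$ and
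annihilates the other generators. Its kernel is
\[
J:=\overline{\mathrm{span}}\,\{S_\mu Q_vS_\nu^*\mid \mu,\nu\in FP(E),\ t(\mu)=t(\nu)=v\in D\}.
\]
\end{lemma}
\begin{proof}
The universal $F$-family extended by zeros is an $E$-family: (CK1) holds by (A2),
(CK2) reads $0=0$ on $H$, and a vertex of $F$ that is regular in $E$ is regular in
$F$ by (A1) and~(A2). Hence $\pi$ exists. It annihilates every $Q_v$, so it
annihilates~$J$.

The space $J$ is self-adjoint and stable under left multiplication by every $P_w$
and~$S_e$. Also, $S_e^*S_\mu Q_vS_\nu^*\in J$ by \eqref{prod} if $\mu$ has positive
length. In the remaining case, $S_e^*Q_v=0$ unless $s(e)=v$ and $t(e)\in H$, and
then $S_e^*Q_vS_\nu^*=Q_{t(e)}S_{\nu e}^*\in J$. Thus $J$ is an ideal. It contains all
generators not labeled by~$F$. Modulo $J$, the other generators form an $F$-family,
because a vertex regular in $F$ is either regular in $E$ or belongs to~$B$. The
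resulting map $C^*(F)\to C^*(E)/J$ is inverse to the map induced by~$\pi$.
\end{proof}

\section{Mixed-pullback theorem}
\noindent
Given admissible inclusions $F_i\subseteq E_i$, $i=1,2$, we write $H_i$, $B_i$,
$D_i$, $J_i$ and $\pi_i$ for the objects defined above, and $W_i$ for the set of
finite paths in $E_i$ that end in~$D_i$.

\begin{theorem}[{\cite[Theorem~5.2]{ht23}}]\label{main}
Let $F_i\subseteq E_i$, $i=1,2$, be admissible inclusions, and let
$f\colon E_1\to E_2$ be an admissible path homomorphism. Assume that:
\begin{enumerate}
\item[(i)] each vertex-simple loop in $E_1$ has an exit;
\item[(ii)] for $v\in E_1^0$, if $f(v)\in F_2^0$ then $v\in F_1^0$, and if
$f(v)\in B_2$ then $v\in B_1$;
\item[(iii)] $f$ restricts to an admissible path homomorphism $f|\colon F_1\to F_2$,
which maps the edges of $F_1$ emitted from $B_1$ to edges;
\item[(iv)] $W_2$ is contained in the image of~$f$.
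\end{enumerate}
Then the four induced $*$-homomorphisms exist, and
\begin{equation}\label{square}
\begin{gathered}
\xymatrix{
&C^*(E_1)\ar[dl]_{\pi_1}\ar[dr]^{f_*}&\\
C^*(F_1)\ar[dr]_{f|_*}&&C^*(E_2)\ar[dl]^{\pi_2}\\
&C^*(F_2)&
}
\end{gathered}
\end{equation}
is a pullback diagram of C*-algebras.
\end{theorem}

\begin{proof}
The maps exist by Lemmas~\ref{cov} and~\ref{contra}. By (ii) and (iii), a vertex $v$
lies in $H_1$ if and only if $f(v)$ lies in~$H_2$. Hence both composites in
\eqref{square} send a generator $S_\mu$, $\mu\in E_1^0\cup E_1^1$, to $S_{f(\mu)}$ if
$t(\mu)\in F_1^0$, and to zero otherwise, so the diagram commutes. We will show that
$f_*$ maps $J_1$ bijectively onto~$J_2$.

\medskip\noindent
\emph{Step 1: matching the paths.}
If $f(e)$ were a vertex for some edge $e$, then $e$ would be a loop by~(P1). It
would have an exit $e'$ by~(i), and $f(e)\preceq f(e')$ would contradict~(P2). Thus
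\begin{equation}\label{nocollapse}
\text{$f$ maps no edge to a vertex.}
\end{equation}
By induction on the length of $\mu$, we deduce that
\begin{equation}\label{reflect}
f(\mu)\preceq f(\nu)\quad\Longrightarrow\quad\mu\preceq\nu.
\end{equation}
Indeed, $s(\mu)=s(\nu)$ by (P1), which suffices if $\mu$ is a vertex. If $\mu=e\mu'$
for an edge $e$, then $\nu$ is not a vertex by \eqref{nocollapse}, so $\nu=e'\nu'$ for
an edge~$e'$. Being prefixes of $f(\nu)$, the paths $f(e)$ and $f(e')$ are comparable.
Hence $e=e'$ and $f(\mu')\preceq f(\nu')$, so the induction applies. In particular,
$f$ is injective.

Next, we claim that
\begin{equation}\label{local}
f\text{ restricts to a bijection }s_{E_1}^{-1}(u)\longrightarrow s_{E_2}^{-1}(f(u))
\text{ for every }u\in D_1.
\end{equation}
Let $x$ be an edge emitted from~$f(u)$. If $x$ ends in $H_2$, then by (iv) it is the
image of a path, and this path is an edge emitted from $u$ by \eqref{nocollapse}
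and~(P1). Otherwise $x\in F_2^1$, so $u\notin H_1$ and $u\in B_1$. Then $u$ is regular
in $F_1$, and its edges in $F_1$ are mapped to edges by~(iii). Applying (P3) to $f|$
with $\gamma=f(u)$, we see that one of them is mapped to~$x$. Conversely, let $e'$ be
any edge emitted from~$u$. We have just shown that the first edge of $f(e')$ is of the
form $f(e)$, so $e'=e$ by (P2), and $f(e')$ is an edge. This proves~\eqref{local}.

The bijection \eqref{local} matches the edges ending in $H_1$ with those ending
in~$H_2$, so it also matches the edges of $F_1$ with those of~$F_2$. Therefore,
$f(u)\in D_2$ and $f_*(Q_u)=Q_{f(u)}$ for all $u\in D_1$. In view of (ii), a vertex
$v$ lies in $D_1$ if and only if $f(v)$ lies in $D_2$, so by (iv) the map $f$
restricts to a bijection $W_1\to W_2$. It follows that $f_*$ maps the spanning set of
$J_1$ in Lemma~\ref{contra} onto that of~$J_2$. As $f_*(J_1)$ is closed, we obtain
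$f_*(J_1)=J_2$.

\medskip\noindent
\emph{Step 2: acting by concatenation.}
Represent $J_1$ faithfully and nondegenerately on a Hilbert space~$K$, and let $\rho$
be the extension of this representation to~$C^*(E_1)$. To prove that $f_*$ is injective
on $J_1$, it suffices to factor $\rho$ through~$f_*$.

For $\alpha=f(\mu)\in W_2$, put $V_\alpha:=\rho(S_\mu)$. By nondegeneracy and
Lemma~\ref{contra}, the vectors $V_\alpha\xi$, $\alpha\in W_2$, $\xi\in K$, span a dense
subspace of~$K$. By \eqref{reflect}, an equality $f(\nu)=f(\mu)\gamma$ forces
$\nu=\mu\lambda$ with $f(\lambda)=\gamma$. Hence \eqref{prod} in $C^*(E_1)$ gives
\begin{equation}\label{gram}
V_\alpha^*V_\beta=
\begin{cases}
V_\gamma&\text{if }\beta=\alpha\gamma,\\
V_\gamma^*&\text{if }\alpha=\beta\gamma,\\
0&\text{if $\alpha$ and $\beta$ are incomparable.}
\end{cases}
\end{equation}
In particular, $K$ is the orthogonal sum of the spaces
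$K_w:=\overline{\mathrm{span}}\{V_\alpha\xi\mid s(\alpha)=w\}$, $w\in E_2^0$.

Now, let $p$ be any finite path in~$E_2$. Prefixing by $p$ keeps a path in $W_2$, and
the right-hand side of \eqref{gram} does not change when $\alpha$ and $\beta$ are
replaced by $p\alpha$ and~$p\beta$. Therefore, the assignment
\[
T_p\colon V_\alpha\xi\longmapsto V_{p\alpha}\xi,\qquad s(\alpha)=t(p),
\]
preserves inner products, so it defines an isometry $K_{t(p)}\to K_{s(p)}$. We extend
it by zero to a partial isometry on~$K$. Clearly, $T_w$ is the projection onto $K_w$ for
$w\in E_2^0$, and $T_pT_{p'}=T_{pp'}$. For distinct edges $x$ and $y$, the ranges of
$T_x$ and $T_y$ are orthogonal by~\eqref{gram}. Thus the operators $T_w$ and $T_x$
satisfy~(CK1). Moreover,
\begin{equation}\label{factor}
T_{f(\lambda)}=\rho(S_\lambda)\qquad\text{for all }\lambda\in FP(E_1),
\end{equation}
because both sides send $\rho(S_\mu)\xi$, $\mu\in W_1$, to $\rho(S_{\lambda\mu})\xi$ if
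$t(\lambda)=s(\mu)$, and to zero otherwise.

It remains to check (CK2) at a regular vertex $w\in E_2^0$. If $w\notin D_2$, then every
path in $W_2$ starting at $w$ has a first edge. Hence $K_w$ is the sum of the ranges of
$T_x$, $x\in s^{-1}(w)$, which is~(CK2). If $w\in D_2$, then $w=f(u)$ with $u\in D_1$.
By \eqref{local} and \eqref{factor}, the vertex $u$ is regular, and (CK2) at $w$ is the
image under $\rho$ of (CK2) at~$u$. We thus obtain a representation $\sigma$ of
$C^*(E_2)$ with $\sigma(S_p)=T_p$, and $\sigma\circ f_*=\rho$ by~\eqref{factor}.

\medskip\noindent
\emph{Step 3: the pullback.}
Take $a\in C^*(F_1)$ and $b\in C^*(E_2)$ with $f|_*(a)=\pi_2(b)$, and choose $c$ with
$\pi_1(c)=a$. By commutativity, $b-f_*(c)\in J_2$. By Steps 1 and~2, there is exactly one
$k\in J_1$ with $f_*(c+k)=b$. Thus $(\pi_1,f_*)$ is a $*$-isomorphism of $C^*(E_1)$ onto
the pullback algebra $\{(a,b)\mid f|_*(a)=\pi_2(b)\}$.
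\end{proof}

The assumption (i) was used only to obtain \eqref{nocollapse}, which leads to the
following sharp form of the theorem.

\begin{corollary}\label{sharp}
Keep all assumptions of Theorem~\ref{main} except\/ {\rm(i)}. Then \eqref{square} is a
pullback diagram if and only if $f$ maps no edge ending in $H_1$ to a vertex.
\end{corollary}
\begin{proof}
By (P1) and (P2), an edge $e$ mapped to a vertex is a loop, and it is the only edge
emitted from $v:=s(e)$. Hence $v\notin B_1$, and every path that meets $v$ ends at~$v$.
If no such $v$ lies in $H_1$, then \eqref{nocollapse} holds for all edges that lie on a
path in $W_1$ or are emitted from~$D_1$. The arguments above then give \eqref{reflect}
for $\mu\in W_1$, as well as \eqref{local}, and the rest of the proof needs nothing more.

If such a $v$ lies in $H_1$, then $\pi_1$ and $f_*$ both annihilate $S_e-P_v$. This
element is non-zero. Otherwise, the automorphism of $C^*(E_1)$ that changes the sign of
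$S_e$ and fixes the other generators would give $P_v=0$, whereas vertex projections in a
graph C*-algebra never vanish (see~\cite{flr00}). So $(\pi_1,f_*)$ is not injective.
\end{proof}

\begin{example}
Let us watch Step~2 at work for the quantum real projective
plane~\cite[Example~5.3]{ht23}. Both graphs have vertices $v$ and~$w$. The graph $E_1$
has a loop $l$ at $v$ and edges $r_0,r_1$ from $v$ to $w$, while $E_2$ has a loop $x$ at
$v$ and an edge $y$ from $v$ to~$w$. We take $H_1=H_2=\{w\}$, $f(l):=x^2$ and
$f(r_j):=x^jy$. On paths of positive length, the bijection $W_1\to W_2$ is
$l^nr_j\mapsto x^{2n+j}y$. The operator $T_x$ moves $\rho(S_{l^nr_0})\xi$ to
$\rho(S_{l^nr_1})\xi$, and the latter to $\rho(S_{l^{n+1}r_0})\xi$. It is thus a square
root of $\rho(S_l)$, as required to extend $\rho$ to the Toeplitz algebra~$C^*(E_2)$.
\end{example}

\end{document}
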